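\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fl}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Hybrid modules over twisted affine Lie superalgebras]{Hybrid modules over twisted affine Lie superalgebras: a short proof of parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B10, 17B65, 17B67.}
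\thanks{Key words: finite weight modules; twisted affine Lie superalgebras; parabolic induction.}

\begin{abstract}
Yousofzadeh proved that every hybrid irreducible finite weight module over a twisted affine Lie superalgebra is parabolically induced from a cuspidal module over a finite dimensional subalgebra. We give a short, self-contained proof. A single hybrid root forces the support to be bounded in one imaginary direction. Farkas' lemma then provides a triangular decomposition, and the PBW theorem provides a vector killed by its positive part. The argument is the same for all types and needs no analysis of the odd roots.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the terminology. Let $\fg$ be a complex Lie superalgebra which is the sum of its weight spaces $\fg^\alpha$ with respect to an abelian subalgebra $\fh\subseteq\fg_0$. Let $\Phi$ be its set of weights, zero included. A $\fg$-module $M$ is a \emph{finite weight module} if it is the direct sum of finite dimensional $\fh$-weight spaces $M^\lambda$. Its set of weights is written $\supp(M)$.

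The sign of a linear functional $\zeta:\spn_\R\Phi\to\R$ gives a \emph{triangular decomposition} $\Phi=\Phi^+_\zeta\cup\Phi^\circ_\zeta\cup\Phi^-_\zeta$, called trivial if $\zeta=0$. Summing weight spaces over the three parts gives subalgebras $\fg^+_\zeta$, $\fg^\circ_\zeta$, $\fg^-_\zeta$. We put
\[
M_\zeta:=\{v\in M\mid \fg^+_\zeta v=0\}.
\]
If $N$ is an irreducible weight module over $\fg^\circ_\zeta$, we let $\fg_\zeta^+$ act on it by zero and form
\[
\widetilde N:=U(\fg)\otimes_{U(\fg^\circ_\zeta\oplus\fg^+_\zeta)}N .
\]
The quotient of $\widetilde N$ by its largest submodule meeting $N$ trivially is denoted by $\Ind_\fg(N)$. In \cite{Y1} one may also refine the decomposition by a second functional on $\spn_\R\Phi^\circ_\zeta$, whose positive roots are then added to the positive part. With or without this refinement, the resulting module is called \emph{parabolically induced} when $\zeta\neq0$. An irreducible module which is not parabolically induced is \emph{cuspidal}. Since $N$ embeds in $\Ind_\fg(N)$,
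\begin{equation}\label{crit}
\text{an irreducible module $M$ is cuspidal if $M_\zeta=0$ for every $\zeta\neq0$.}
\end{equation}

Now let $\fl$ be one of the twisted affine Lie superalgebras
\[
A(2k,2\ell-1)^{(2)},\quad A(2k-1,2\ell-1)^{(2)},\quad A(2k,2\ell)^{(4)},\quad D(k+1,\ell)^{(2)},
\]
where $k,\ell\geq1$, and $(k,\ell)\neq(1,1)$ in the second family. Let $R$ be its root system and $\Z\delta$ its set of imaginary roots. On an irreducible finite weight $\fl$-module $M$, each even real root vector acts injectively or locally nilpotently. An even real root $\alpha$ is \emph{hybrid} if both behaviours occur among the even roots in $\alpha+\Z\delta$. The module $M$ is \emph{hybrid} if all even real roots are.

The main theorem of \cite{Y1}, Theorem~5.9 there, states that a hybrid module is parabolically induced from a cuspidal finite weight module over a finite dimensional subalgebra. We reprove it as Theorem~\ref{main}, assuming only that one root is hybrid. There are three steps.
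\begin{enumerate}
\item One hybrid root implies, for a suitable sign of $\delta$, that every ray $\lambda+\Z^{\geq0}\delta$ eventually leaves $\supp(M)$.
\item Hence Farkas' lemma gives a functional $\zeta$ that is positive on $\delta$ and nonpositive on the injective even roots. By PBW, a weight vector generates a finite dimensional $\fl^+_\zeta$-module, so $M_\zeta\neq0$.
\item If $\zeta$ is chosen with $\zeta(\delta)>0$, $M_\zeta\neq 0$ and $R^\circ_\zeta$ as small as possible, then $M_\zeta$ is cuspidal.
\end{enumerate}
Apart from the basic structure of $\fl$, we use only the PBW theorem, elementary $\mathfrak{sl}_2$-theory and Farkas' lemma.

Section~\ref{review} compares the argument with earlier ones. Section~\ref{generic} contains the standing facts and the usual recognition of induced modules. Step (1) is carried out in Section~\ref{hybrid}, and steps (2) and (3) in Section~\ref{reduction}. An appendix recalls the construction of $\fl$.

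\section{Review of the literature}\label{review}

The reduction of finite weight modules to cuspidal ones is due to Fernando \cite{F} for reductive Lie algebras, and to Dimitrov, Mathieu and Penkov \cite{DMP} for finite dimensional Lie superalgebras. The idea of studying a module through its injective roots, and through the cone they generate, comes from these papers. Affine Lie algebras were treated by Futorny and Tsylke \cite{FT} at nonzero level and by Dimitrov and Grantcharov \cite{DG} at all levels. They were recently revisited by Huang and Luo \cite{HL}. Eswara Rao and Futorny \cite{EF} treated untwisted affine Lie superalgebras at nonzero level.

For hybrid modules the references are \cite{Y1} in the twisted case and \cite{DKYY} in the untwisted case. Modules having both hybrid roots and entirely locally nilpotent strings of roots are studied in \cite{Y2,DKY}. The present state of the classification is described in \cite[\S1]{Y3}.

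The proof in \cite{Y1} follows the plan of \cite[\S2]{DG}: one builds a parabolic set of roots and then looks for an extreme weight. It requires:
\begin{itemize}
\item closure properties of the locally nilpotent roots, and the list of possible patterns along a string $\alpha+\Z\delta$ (Theorems~4.7 and 4.8);
\item the description \cite{DFG} of parabolic sets by bases, for each of the two affine components of $\fl_0$ (Remark~5.5);
\item a compatibility between these components, and a four-case construction of a common functional (Lemmas~5.6 and 5.7);
\item two extremal arguments, one for the real and imaginary roots and one for the nonsingular roots (Propositions~3.7 and 3.8);
\item a separate treatment of $A(2k-1,2\ell-1)^{(2)}$, and finally \cite[Theorem~6.1]{DMP}.
\end{itemize}
The treatment of affine Lie algebras in \cite[\S\S3--4]{HL} also passes through closure properties, string patterns and a canonical parabolic set. None of these steps is needed below. The reason is that we bound the support in the direction of $\delta$ first, before choosing any triangular decomposition. That bound concerns all weights at once, so it controls odd and imaginary root vectors as well as even real ones.

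Several of our ingredients are known. Proposition~\ref{ind} and Lemma~\ref{sl2} are standard \cite{F,DMP,DG,Y1}; for Lemma~\ref{sl2}(ii) we use the computation in \cite[Lemma~3.5]{HL}. The alternative used in Proposition~\ref{bound}, that either the opposite root is injective or one can reflect, occurs in the proof of \cite[Theorem~4.7]{Y1}. Stability of the support under a multiple of $\delta$ is recorded in \cite[Remark~3.1]{Y3}, where the list of string patterns is already available. Obtaining a highest vector from local nilpotence is in the spirit of Mazorchuk and Zhao \cite{MZ}. Convex separation is used in \cite[Lemma~2.1]{DGWY} to construct gradings for a different problem on smooth modules.

\section{Weight modules and induction}\label{generic}

Let $\fh$ be the standard Cartan subalgebra of $\fl$, and let $R$ be the set of weights of $\fl$. Let $\Delta$ be the set of weights of $\fl_0$ outside $\Z\delta$; these are the nonzero even real roots. A nonempty set of the form $R\cap(\alpha+\Z\delta)$ is called a \emph{string}. We use two structural facts, recalled in the appendix.
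\begin{itemize}
\item[(R1)] All $\fl^\alpha$ are finite dimensional, $\fl^0=\fh$, $R\cap\R\delta=\Z\delta$, and there are finitely many strings. The set $R$ lies in the $\Z$-span of a linearly independent subset of $\fh^*$.
\item[(R2)] If $\alpha\in\Delta$, then $-\alpha\in\Delta$ and $\fl^\alpha=\C e_\alpha$. There is an $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$ with $h_\alpha\in\fh$, $f_\alpha\in\fl^{-\alpha}$, $\alpha(h_\alpha)=2$ and $\delta(h_\alpha)=0$.
\end{itemize}

\emph{From now on, $M$ is an irreducible finite weight $\fl$-module.} It does not matter whether modules are required to be $\Z_2$-graded; if they are, choose all vectors below homogeneous.

\begin{Pro}\label{ind}
If $N:=M_\zeta$ is nonzero, then it is an irreducible finite weight $\fl^\circ_\zeta$-module and $M\simeq\Ind_\fl(N)$.
\end{Pro}

\begin{proof}
Fix $\lambda_0\in\supp(M)$. Irreducibility gives $\supp(M)\subseteq\lambda_0+\spn_\Z R$, so we can grade $M$ by giving $M^\lambda$ the degree $\zeta(\lambda-\lambda_0)$. The algebra $\fl^\circ_\zeta$ preserves degrees and $\fl^-_\zeta$ lowers them. The space $N$ is stable under $\fl^\circ_\zeta\supseteq\fh$, so it is spanned by weight vectors.

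For any nonzero weight vector $v\in N$, PBW gives $M=U(\fl^-_\zeta)U(\fl^\circ_\zeta)v$. Thus $M$ has a component of highest degree, and this component is $U(\fl^\circ_\zeta)v$. It follows that $N$ is that component and is generated by each of its nonzero weight vectors. So $N$ is irreducible.

The module $\widetilde N$ is graded in the same way, with top component $N$. The natural surjection $\pi:\widetilde N\to M$ preserves degrees and is the identity on $N$, so $\ker\pi\cap N=0$. Any submodule $Z$ with $Z\cap N=0$ is graded and lies in lower degrees. Hence $\pi(Z)\neq M$, and so $\pi(Z)=0$. Therefore $\ker\pi$ is the largest submodule meeting $N$ trivially.
\end{proof}

\section{Modules having a hybrid root}\label{hybrid}

Let $\Delta^{in}$ and $\Delta^{ln}$ be the sets of $\alpha\in\Delta$ for which $e_\alpha$ acts on $M$ injectively and locally nilpotently, respectively. Put
\[
\fC:=\{\gamma\in\fh^*\mid \supp(M)+\gamma\subseteq\supp(M)\}.
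\]
This set is closed under addition and contains $0$ and $\Delta^{in}$. For $\alpha\in\Delta$, write $r_\alpha(\lambda):=\lambda-\lambda(h_\alpha)\alpha$.

\begin{lem}\label{sl2}
Let $\alpha\in\Delta$.
\begin{itemize}
\item[(i)] Either $\alpha\in\Delta^{in}$ or $\alpha\in\Delta^{ln}$.
\item[(ii)] If $\alpha\in\Delta^{ln}$ and $\lambda\in\fh^*$, then $\lambda+n\alpha\notin\supp(M)$ for all large integers $n$.
\item[(iii)] If $\pm\alpha\in\Delta^{ln}$, then $r_\alpha(\fC)\subseteq\fC$.
\end{itemize}
\end{lem}

\begin{proof}
Write $e,h,f$ for $e_\alpha,h_\alpha,f_\alpha$.

(i) By (R1), $\ad e$ is locally nilpotent on $\fl$. The identity $e^nx=\sum_i\binom ni(\ad e)^i(x)\,e^{n-i}$, for $x\in\fl$, shows that the vectors killed by a power of $e$ form a submodule. It is $0$ or $M$.

(ii) Suppose not. Applying powers of $e$, we find, for arbitrarily large $n$, a nonzero $w\in M^{\lambda+n\alpha}$ with $ew=0$. Then
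\[
e^nf^nw=n!\prod_{i=1}^n\bigl(\lambda(h)+n+i\bigr)\,w,
\]
which is nonzero once $n>|\lambda(h)|$. But $f^nw$ lies in the finite dimensional space $M^\lambda$, and $e^nM^\lambda=0$ for all large $n$.

(iii) A nonzero $v\in M^\lambda$ generates a finite dimensional $\mathfrak{sl}_2$-module. So $n:=\lambda(h)$ is an integer, and $f^nv$ (if $n\geq0$) or $e^{-n}v$ (if $n<0$) is a nonzero vector of weight $r_\alpha(\lambda)$. Thus the linear involution $r_\alpha$ preserves $\supp(M)$, and therefore preserves $\fC$.
\end{proof}

\begin{deft}
A root $\alpha\in\Delta$ is \emph{hybrid} if $\alpha+\Z\delta$ meets both $\Delta^{in}$ and $\Delta^{ln}$.
\end{deft}

The set $\Delta$ consists of the nonzero real roots of the two affine components of $\fl_0$. By Lemma~\ref{sl2}(i), $M$ is therefore hybrid in the sense of \cite[Definition~5.2]{Y1} exactly when every root in $\Delta$ is hybrid.

\begin{Pro}\label{bound}
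Suppose that some root is hybrid. Then, after replacing $\delta$ by $-\delta$ if necessary,
\begin{equation}\label{star}
\text{for each $\lambda\in\fh^*$, we have $\lambda+n\delta\notin\supp(M)$ for all large integers $n$.}
\end{equation}
\end{Pro}

\begin{proof}
Take $\alpha\in\Delta^{ln}$ and $\beta\in\Delta^{in}$ in the same string. Choose the sign of $\delta$ so that $\beta=\alpha-m\delta$ with $m>0$.

If $-\alpha\in\Delta^{in}$, then $-m\delta=\beta+(-\alpha)\in\fC$. Otherwise $\pm\alpha\in\Delta^{ln}$, and Lemma~\ref{sl2}(iii) gives $-2m\delta=\beta+r_\alpha(\beta)\in\fC$. In both cases $-2m\delta\in\fC$.

Suppose that $\lambda+n\delta\in\supp(M)$ for infinitely many $n>0$. Infinitely many of these $n$ lie in one class $n_0+2m\Z$. Put $\nu:=\lambda+n_0\delta$. Since $-2m\delta\in\fC$, the whole set $\nu+2m\Z\delta$ lies in $\supp(M)$. Since $\beta\in\fC$, we get
\[
\nu+2j\alpha=(\nu+2jm\delta)+2j\beta\in\supp(M)\qquad(j\in\Z^{\geq0}).
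\]
This contradicts Lemma~\ref{sl2}(ii).
\end{proof}

\section{Reduction to cuspidal modules}\label{reduction}

We use Farkas' lemma in the following form \cite[Chapter~7]{S}. \emph{Let $b,a_1,\dots,a_s$ lie in a finite dimensional $\Q$-vector space. If $b$ is not a nonnegative rational combination of the $a_i$, then some linear functional $\zeta$ satisfies $\zeta(b)>0$ and $\zeta(a_i)\leq0$ for all $i$.}

\begin{Pro}\label{vector}
If \eqref{star} holds, then there is a functional $\zeta$ on $\spn_\R R$ with $\zeta(\delta)>0$ and $M_\zeta\neq0$.
\end{Pro}

\begin{proof}
Fix a nonzero weight vector $v\in M^\lambda$, and put
\[
A:=\{\alpha\in R\mid\lambda+\alpha\in\supp(M)\}.
\]
We order each string by the coefficient of $\delta$. By \eqref{star}, $A$ is bounded above in every string.

\smallskip
\emph{Choice of $\zeta$.} Since $\Delta^{in}\subseteq A$, each string meeting $\Delta^{in}$ contains a highest element of $\Delta^{in}$. Call these finitely many roots $\beta_1,\dots,\beta_s$. If $\delta$ were a nonnegative rational combination of them, a positive integer multiple of $\delta$ would lie in $\fC$, contrary to \eqref{star}. So Farkas' lemma gives a functional $\zeta$ on $\spn_\Q R$ with $\zeta(\delta)>0$ and all $\zeta(\beta_i)\leq0$. By (R1) it extends to $\spn_\R R$.

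Every element of $\Delta^{in}$ has the form $\beta_i-n\delta$ with $n\geq0$, so $\zeta\leq0$ on $\Delta^{in}$. The root of an even root vector in $\fl^+_\zeta$ is thus either in $\Delta^{ln}$ or a positive multiple of $\delta$. Using \eqref{star} in the second case, we conclude that
\begin{equation}\label{nil}
\text{every even root vector in $\fl^+_\zeta$ acts locally nilpotently on $M$.}
\end{equation}

\smallskip
\emph{Choice of the vector.} As $\zeta(\delta)>0$, the set $R^+_\zeta$ is bounded below in every string. Hence $A\cap R^+_\zeta$ is finite. Choose an ordered basis of $\fl^+_\zeta$ consisting of even and odd root vectors, in which the vectors $x_1,\dots,x_r$ with roots in $A$ come first. All other basis vectors kill $v$. By PBW, $W:=U(\fl^+_\zeta)v$ is therefore spanned by the vectors
\[
x_1^{a_1}\cdots x_r^{a_r}v\qquad(a_i\geq0,\ \text{and } a_i\leq1\text{ if $x_i$ is odd}).
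\]
Applying \eqref{nil} successively to $x_r,\dots,x_1$, we see that only finitely many of these are nonzero. So $W$ has finitely many weights $\lambda+\gamma$. A nonzero weight vector of $W$ for which $\zeta(\gamma)$ is largest is killed by $\fl^+_\zeta$.
\end{proof}

\begin{Thm}\label{main}
Let $M$ be an irreducible finite weight $\fl$-module which is hybrid or, more generally, has at least one hybrid root. Then there is a functional $\zeta$ on $\spn_\R R$ with $\zeta(\delta)\neq0$ such that $R^\circ_\zeta$ is finite, $N:=M_\zeta$ is a cuspidal finite weight module over the finite dimensional Lie superalgebra $\fl^\circ_\zeta$, and
\[
M\simeq\Ind_\fl(N).
\]
\end{Thm}

\begin{proof}
Fix the sign of $\delta$ as in Proposition~\ref{bound}. By Proposition~\ref{vector}, there are functionals $\zeta$ with $\zeta(\delta)>0$ and $M_\zeta\neq0$. For each of them $R^\circ_\zeta$ is finite, since it meets every string at most once. Choose one with $|R^\circ_\zeta|$ minimal. By Proposition~\ref{ind}, it remains only to show that $N=M_\zeta$ is cuspidal.

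Suppose it is not. By \eqref{crit}, there are a nonzero functional $\eta$ on $\spn_\R R^\circ_\zeta$ and a nonzero $w\in N$ such that $\fl^\alpha w=0$ for all $\alpha\in R^\circ_\zeta$ with $\eta(\alpha)>0$. Since $\delta\notin\spn_\R R^\circ_\zeta$, we can extend $\eta$ to $\spn_\R R$ with $\eta(\delta)=0$.

On each of the finitely many strings, $\eta$ is constant and the values of $\zeta$ lie in an arithmetic progression. So $\eta$ is bounded on $R$, and $|\zeta|$ is bounded away from zero on $R\setminus R^\circ_\zeta$. For small $t>0$, the functional $\zeta':=\zeta+t\eta$ therefore has the sign of $\zeta$ on $R\setminus R^\circ_\zeta$ and the sign of $\eta$ on $R^\circ_\zeta$. It follows that $\zeta'(\delta)>0$, that $w\in M_{\zeta'}$, and that $R^\circ_{\zeta'}\subsetneq R^\circ_\zeta$. This contradicts minimality.
\end{proof}

The decomposition of $R$ given by $\zeta$ is nontrivial because $\zeta(\delta)\neq0$. Taking the trivial decomposition of $R^\circ_\zeta$, so that $R^{\circ,\circ}=R^\circ_\zeta$ in the notation of \cite{Y1}, we obtain \cite[Theorem~5.9]{Y1} as stated there.

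\begin{rem}
Only (R1) and (R2) were used. The same proof thus applies to affine Lie algebras, and to the untwisted affinization of a basic classical simple Lie superalgebra not of type $A(n,n)$. It makes no assumption on the level. The weaker hypothesis of Theorem~\ref{main} also covers the existence of a parabolic induction for the quasi-integrable modules of \cite{Y2,DKY}; we do not address the finer description of the inducing subalgebra obtained for such modules in \cite{Y2}.
\end{rem}

\appendix
\section{The structure of $\fl$}

We recall the standard facts behind (R1) and (R2). They are due to van de Leur \cite{vdL}, and explicit matrices and root tables can be found in \cite[\S3 and Appendix]{Y1}.

One starts from a finite dimensional basic classical simple Lie superalgebra $\mathfrak{s}$ and an automorphism $\sigma$ of order $q\in\{2,4\}$. Let $\mathfrak{s}_{[n]}$ be the $e^{2\pi in/q}$-eigenspace of $\sigma$. Then
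\[
\fl=\bigoplus_{n\in\Z}\bigl(\mathfrak{s}_{[n]}\otimes t^n\bigr)\oplus\C c\oplus\C d,
\qquad \fh=\dot\fh\oplus\C c\oplus\C d.
\]
Here $c$ is central, $d$ acts as $t\frac{d}{dt}$, and $\dot\fh$ is the fixed part of a $\sigma$-stable Cartan subalgebra of $\mathfrak{s}$. The functional $\delta$ takes the value $1$ on $d$ and vanishes on $\dot\fh\oplus\C c$.

The roots are the sums $\dot\alpha+n\delta$, where $\dot\alpha$ is an $\dot\fh$-weight of $\mathfrak{s}_{[n]}$. So there are finitely many strings, and the root spaces are finite dimensional. In the usual coordinates, all roots are integer combinations of the linearly independent functionals $\epsilon_1,\dots,\epsilon_k,\delta_1,\dots,\delta_\ell,\delta$. The imaginary roots form $\Z\delta$, and $\fl^0=\fh$. This is (R1).

The root spaces of non-imaginary roots are one dimensional. The even part $\fl_0$ is spanned by two affine Lie subalgebras together with vectors of weight in $\Z\delta$. Thus each $\alpha\in\Delta$ is a real root of one of these two subalgebras, which supplies its $\mathfrak{sl}_2$-triple. Finally, $\delta(h_\alpha)=0$ because $h_\alpha=[e_\alpha,f_\alpha]$ has no component along $d$. This is (R2).

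\begin{thebibliography}{99}

\bibitem{DKYY} A. Daneshvar, H. Kiamehr, M. Yazdanifar and M. Yousofzadeh, \emph{On results of certain modules over untwisted affine Lie superalgebras}, arXiv:2411.17412.

\bibitem{DKY} A. Daneshvar, H. Kiamehr and M. Yousofzadeh, \emph{Quasi-integrable modules over affine Lie superalgebras (critical level)}, arXiv:2402.16340.

\bibitem{DFG} I. Dimitrov, V. Futorny and D. Grantcharov, \emph{Parabolic sets of roots}, Contemp. Math. \textbf{499} (2009), 61--73.

\bibitem{DG} I. Dimitrov and D. Grantcharov, \emph{Classification of simple weight modules over affine Lie algebras}, arXiv:0910.0688.

\bibitem{DMP} I. Dimitrov, O. Mathieu and I. Penkov, \emph{On the structure of weight modules}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2857--2869.

\bibitem{DGWY} L. Ding, X. Guo, Y. Wang and J. Yao, \emph{Smooth modules for affine Lie superalgebras II}, arXiv:2612.40626.

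\bibitem{EF} S. Eswara Rao and V. Futorny, \emph{Integrable modules for affine Lie superalgebras}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5435--5455.

\bibitem{F} S. L. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces. I}, Trans. Amer. Math. Soc. \textbf{322} (1990), 757--781.

\bibitem{FT} V. Futorny and A. Tsylke, \emph{Classification of irreducible nonzero level modules with finite-dimensional weight spaces for affine Lie algebras}, J. Algebra \textbf{238} (2001), 426--441.

\bibitem{HL} R. Huang and Y. Luo, \emph{Periods and multiplicities of simple affine weight modules}, arXiv:2612.40827.

\bibitem{vdL} J. W. van de Leur, \emph{A classification of contragredient Lie superalgebras of finite growth}, Comm. Algebra \textbf{17} (1989), 1815--1841.

\bibitem{MZ} V. Mazorchuk and K. Zhao, \emph{Characterization of simple highest weight modules}, arXiv:1105.1123.

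\bibitem{S} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Y1} M. Yousofzadeh, \emph{Finite weight modules over twisted affine Lie superalgebras}, arXiv:1903.04861.

\bibitem{Y2} M. Yousofzadeh, \emph{Quasi-integrable modules, a class of non-highest weight modules over twisted affine Lie superalgebras}, arXiv:2202.00656.

\bibitem{Y3} M. Yousofzadeh, \emph{Admissible modules over affine Lie superalgebras: The final step in the characterization}, arXiv:2601.21614.

\end{thebibliography}

\end{document}
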